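\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{dfn}[thm]{\sc Definition}
\newtheorem{coroll}[thm]{\sc Corollary}
\newtheorem{question}[thm]{\sc Open question}
\newtheorem{rem}[thm]{\sc Remark}
\newtheorem{eg}[thm]{\sc Example}
\newenvironment{example}{\begin{eg}\rm}{\end{eg}}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\err}{err}

\title{Extreme points of infinite base polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

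\maketitle

\begin{abstract}
Base polytopes of submodular functions on infinite set algebras were proposed by Lov\'asz as a setting for the limit theory of matroids. We solve his problem of characterising their extreme points. We also show that, for a continuous submodular function on a standard Borel space, every extreme point is a limit in total variation of outputs of the greedy algorithm. Finally, we deduce that the extreme points for the cycle matroid of a graphing are precisely its hyperfinite essential spanning forests, which answers a question of B\'erczi, Borb\'enyi, Lov\'asz and T\'oth.
\end{abstract}

\section{Introduction}

A submodular function $\varphi$ on the subsets of a finite set $E$ determines a polytope $B(\varphi)$, called its {\em base polytope}. The points of $B(\varphi)$ are the additive set functions $\alpha\leq\varphi$ with $\alpha(E)=\varphi(E)$. Edmonds \cite{Edmonds} and Shapley \cite{Shapley} showed that its vertices are exactly the outputs of the greedy algorithm: we list the elements of $E$ in some order, and assign to each one the increase in $\varphi$ caused by adding it to its predecessors. If $\varphi$ is the rank function of a matroid then these vertices are the bases. In particular, for a connected graph they are the spanning trees.

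The definition of $B(\varphi)$ still makes sense when $\varphi$ is defined on an algebra $\Sigma$ of subsets of an infinite set. Its points are then finitely additive set functions, or {\em charges}. Up to a change of sign, $B(\varphi)$ is what game theorists call the core of a convex game. In \cite{Lovasz:submodular}, Lov\'asz proposed these convex sets as the measurable counterparts of matroid base polytopes, and raised the problem of finding their vertices.

\begin{question}\label{q:general}
Which charges are extreme points of $B(\varphi)$?
\end{question}

Part of the finite answer is known to survive. If $\varphi$ is a continuous function on the Borel sets of a standard Borel space, then along any countable chain generating $\Sigma$ there is a unique point of $B(\varphi)$ which agrees with $\varphi$. We call such points {\em greedy measures} (the details are in Section \ref{pre}). Their convex hull is dense in $B(\varphi)$ for setwise convergence, see \cite{Delbaen,MM}, and so every extreme point is a setwise limit of them. However, such limits preserve very little: densities with values in $\{0,1\}$ can converge in this sense to the constant $\frac12$. A further difficulty is that an extreme point may agree with $\varphi$ on no nontrivial set at all, as we shall see in Example \ref{notexposed}.

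We get around this by looking at finite chains along which the {\em sum} of all the discrepancies is small. This gives a complete answer to Question \ref{q:general}, with no assumption of monotonicity, boundedness or continuity.

\begin{thm}\label{criterion}
Let $\varphi$ be a submodular function on an algebra $\Sigma$ of subsets of $E$. A point $\alpha$ of $B(\varphi)$ is extreme iff for every finite partition $\Pcal\subseteq\Sigma$ of $E$ and every $\eps>0$ there is a chain $\emptyset=C_0\subsetneq\dots\subsetneq C_n=E$ in $\Sigma$ such that each $C_i\setminus C_{i-1}$ is included in a part of $\Pcal$ and
$$\sum_{i=1}^n\big(\varphi(C_i)-\alpha(C_i)\big)<\eps\,.$$
\end{thm}

The chains obtained for different partitions need not be nested. We show that they can nevertheless be merged at little cost, and this lets us replace setwise convergence with convergence in norm.

\begin{thm}\label{norm}
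Let $\varphi$ be a continuous submodular function on a standard Borel space. Then every extreme point of $B(\varphi)$ is a limit of greedy measures in the total variation norm.
\end{thm}

The motivating example for this theory is the {\em cycle matroid of a graphing}, whose rank function $\rho$ was introduced in \cite{Lovasz:graphing}. B\'erczi, Borb\'enyi, Lov\'asz and T\'oth \cite{BBLT} showed that the {\em exposed} points of $B(\rho)$ are the restrictions of the edge measure to hyperfinite essential spanning forests. In infinite dimensions there may be many more extreme points than exposed points, which led them to the following problem \cite[Question 1.4]{BBLT}.

\begin{question}\label{q:graphing}
If $\rho$ is the rank function of a graphing, must every extreme point of $B(\rho)$ be exposed?
\end{question}

We answer this positively, both for $B(\rho)$ and for the independence polytope $P(\rho)$, which consists of all charges $\alpha$ with $0\leq\alpha\leq\rho$.

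\begin{thm}\label{forests}
Let $\rho$ be the rank function of a graphing. The extreme points of $P(\rho)$ are precisely the restrictions of the edge measure to hyperfinite forests, and those of $B(\rho)$ are precisely its restrictions to hyperfinite essential spanning forests. All of these points are exposed.
\end{thm}

The closest earlier work on these questions that we know of is in a version of a preprint of Chen, Liu, Xiao and Zhang \cite{CLXZ}. For increasing functions dominated by a measure, it states a condition for all extreme points to be restrictions of a single majorising measure. The condition has to be checked on every face cut out by a finite sequence of linear functionals. We understand that a positive answer to Question \ref{q:graphing} was announced on this basis, but the question is still listed as open in the later paper of B\'erczi, Imolay and Schweitzer \cite[Section 1.1]{BIS}. We make no use of \cite{CLXZ}. Theorem \ref{norm} shows that only the greedy measures need to be checked, and both it and Theorem \ref{criterion} apply whether or not the extreme points are restrictions of a measure. Related problems about coverage functions and flows are studied in \cite{YZZ}.

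Section \ref{pre} collects the definitions and some standard facts about the greedy algorithm. In Section \ref{extreme} we prove Theorem \ref{criterion}, using compactness to reduce an infinite system of linear constraints to a finite one which we then dualise. Section \ref{greedy} explains how to merge chains, and contains the proof of Theorem \ref{norm}. We apply this to graphings in Section \ref{graphings}. In Section \ref{overview} we compare the various notions of vertex, and give examples showing that Theorem \ref{norm} cannot be sharpened in either of the two obvious ways.

\section{Preliminaries}\label{pre}

In this section we fix our terminology. The lemmas here are all well known, but their proofs are short and so we include them.

Throughout, $\Sigma$ is an algebra of subsets of a nonempty set $E$. We call $\varphi\colon\Sigma\to\Rbb$ {\em submodular} if $\varphi(\emptyset)=0$ and
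$$\varphi(X\cap Y)+\varphi(X\cup Y)\leq\varphi(X)+\varphi(Y)$$
for all $X,Y\in\Sigma$. We shall often use this in the following form: if $X\subseteq Y$ and $G$ is disjoint from $Y$ then
\begin{equation}\label{diminish}
\varphi(Y\cup G)-\varphi(Y)\leq\varphi(X\cup G)-\varphi(X)\,.
\end{equation}
The letter $\varphi$ always denotes a submodular function. A {\em charge} is a finitely additive function $\Sigma\to\Rbb$, possibly taking negative values, and $B(\varphi)$ is the set of charges $\alpha\leq\varphi$ with $\alpha(E)=\varphi(E)$. Any $\alpha\in B(\varphi)$ satisfies
\begin{equation}\label{bounds}
\varphi(E)-\varphi(E\setminus X)\leq\alpha(X)\leq\varphi(X)\,.
\end{equation}
It is {\em extreme} if the only charge $\beta$ with $\alpha+\beta$ and $\alpha-\beta$ both in $B(\varphi)$ is $0$.

By a {\em partition} we mean a partition of $E$ into finitely many nonempty members of $\Sigma$. We write $\Sigma(\Pcal)$ for the finite algebra generated by a partition $\Pcal$.

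\begin{dfn}
A {\em flag} $\Ccal$ is a chain $\emptyset=C_0\subsetneq\dots\subsetneq C_n=E$ in $\Sigma$. Its {\em gaps} are the sets $C_i\setminus C_{i-1}$, and $\Sigma(\Ccal)$ is the algebra they generate. It {\em refines} a partition $\Pcal$ if $\Pcal\subseteq\Sigma(\Ccal)$. The {\em greedy charge} $\gamma_\Ccal$ is the charge on $\Sigma(\Ccal)$ with $\gamma_\Ccal(C_i)=\varphi(C_i)$ for each $i$.
\end{dfn}

Thus specifying a flag amounts to listing the parts of a partition in some order. The next lemma is from \cite{Edmonds,Shapley}, and the one after it expresses the convexity of the Lov\'asz extension \cite{Lovasz:convexity}.

\begin{lem}\label{finitegreedy}
For any flag $\Ccal$ we have $\gamma_\Ccal\leq\varphi$ on $\Sigma(\Ccal)$.
\end{lem}
\begin{proof}
Let $X\in\Sigma(\Ccal)$, and consider the differences $\varphi(X\cap C_i)-\varphi(X\cap C_{i-1})$, which sum to $\varphi(X)$. If $X$ avoids the $i$th gap then the $i$th difference is $0$. Otherwise $X$ includes that gap, and by \eqref{diminish} the difference is at least $\gamma_\Ccal(C_i\setminus C_{i-1})$.
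\end{proof}

\begin{lem}\label{levels}
Let $\Qcal$ be a partition, and let $u=\sum_{X\in\Sigma(\Qcal)}y_X\one_X$ with all $y_X\geq0$. Then
$$\int_0^\infty\varphi(\{u>t\})\,dt\leq\sum_{X}y_X\varphi(X)\,.$$
\end{lem}
\begin{proof}
Listing the parts of $\Qcal$ in decreasing order of $u$ gives a flag $\Ccal$ containing all the sets $\{u>t\}$. So the left hand side is
$$\int_0^\infty\gamma_\Ccal(\{u>t\})\,dt=\int u\,d\gamma_\Ccal=\sum_Xy_X\gamma_\Ccal(X)\,.$$
Now apply Lemma \ref{finitegreedy}.
\end{proof}

To pass from finite algebras to $\Sigma$ we use compactness.

\begin{lem}\label{compact}
Let $a,b\colon\Sigma\to\Rbb$, let $\Pcal$ be a partition, and let $K$ be a closed set of charges on $\Sigma(\Pcal)$. Suppose that for every refinement $\Qcal$ of $\Pcal$ there is a charge on $\Sigma(\Qcal)$ which lies between $a$ and $b$ and extends an element of $K$. Then there is such a charge on $\Sigma$.
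\end{lem}
\begin{proof}
The hypothesis implies that $a\leq b$. For each $\Qcal$, consider the points of the compact space $\prod_{X\in\Sigma}[a(X),b(X)]$ which are additive on $\Sigma(\Qcal)$ and extend an element of $K$. They form a nonempty closed set. Since any finitely many partitions have a common refinement, these closed sets have the finite intersection property. Any point in their intersection is a charge of the required kind.
\end{proof}

Now suppose that $\Sigma$ consists of the Borel sets of a standard Borel space. We say that $\varphi$ is {\em continuous} if $\varphi(X_n)\to0$ and $\varphi(E\setminus X_n)\to\varphi(E)$ whenever $X_n$ decreases to $\emptyset$. By \eqref{bounds}, all points of $B(\varphi)$ are then countably additive (compare \cite{Schmeidler}). So they lie in the Banach space of finite signed measures with the total variation norm $\|\cdot\|$. A point of a convex subset of this space is {\em exposed} if it is the only point of that subset at which some continuous linear functional attains its maximum. Exposed points are extreme.

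A {\em generating chain} is a countable chain $\Lcal\subseteq\Sigma$ which contains $\emptyset$ and $E$ and generates $\Sigma$ as a $\sigma$-algebra. Note that such a chain separates the points of $E$.

\begin{lem}\label{greedymeasure}
If $\varphi$ is continuous and $\Lcal$ is a generating chain, then there is a unique $\gamma_\Lcal\in B(\varphi)$ agreeing with $\varphi$ on $\Lcal$. It is an exposed point of $B(\varphi)$.
\end{lem}
\begin{proof}
Let $b=\varphi$, and let $a(X)$ be $\varphi(X)$ for $X\in\Lcal$ and $\varphi(E)-\varphi(E\setminus X)$ otherwise. For any partition $\Qcal$, extend $\Lcal\cap\Sigma(\Qcal)$ to a flag whose gaps are the parts of $\Qcal$. Its greedy charge lies between $a$ and $b$ by Lemma \ref{finitegreedy}. So Lemma \ref{compact}, with $\Pcal=\{E\}$ and no constraint from $K$, gives existence. Uniqueness holds because $\Lcal$ is closed under finite intersections, contains $E$ and generates $\Sigma$. Finally, if we enumerate $\Lcal$ as $L_1,L_2,\dots$ then $\gamma_\Lcal$ is the unique maximiser of $\alpha\mapsto\sum_n2^{-n}\alpha(L_n)$.
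\end{proof}

The points $\gamma_\Lcal$ are the {\em greedy measures} of $\varphi$.

If $\varphi$ is increasing, its {\em independence polytope} $P(\varphi)$ is the set of charges $\alpha$ with $0\leq\alpha\leq\varphi$. By \eqref{bounds}, $B(\varphi)$ is a face of $P(\varphi)$. These are the sets of {\em minorizing} and {\em basic minorizing} charges of \cite{Lovasz:submodular}. The following trick, which works for any algebra $\Sigma$, means that our results apply to independence polytopes too. Add a new point $*$ to $E$, and for $X\in\Sigma$ put $\varphi^+(X)=\varphi(X)$ and $\varphi^+(X\cup\{*\})=0$.

\begin{lem}\label{star}
If $\varphi$ is increasing then $\varphi^+$ is submodular, and restriction to $\Sigma$ is an affine bijection from $B(\varphi^+)$ to $P(\varphi)$. If $\varphi$ is also continuous then so is $\varphi^+$.
\end{lem}
\begin{proof}
For the sets $X$ and $Y\cup\{*\}$ the submodular inequality says that $\varphi(X\cap Y)\leq\varphi(X)$, and the other cases are clear. A charge $\alpha$ is in $B(\varphi^+)$ iff $\alpha(\{*\})=-\alpha(E)$ and for all $X\in\Sigma$ we have both $\alpha(X)\leq\varphi(X)$ and $\alpha(X)-\alpha(E)\leq0$. The last condition says that $\alpha$ is nonnegative on $\Sigma$. For continuity, note that sets decreasing to $\emptyset$ eventually omit $*$.
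\end{proof}

\section{A criterion for a charge to be extreme}\label{extreme}

In this section $\Sigma$ is an arbitrary algebra, and we fix a point $\alpha$ of $B(\varphi)$.

\begin{dfn}
The {\em slack} of $\alpha$ is the function $s=\varphi-\alpha$. The {\em total slack} of a flag $\Ccal$ is $\sigma(\Ccal)=\sum_{C\in\Ccal}s(C)$.
\end{dfn}

The function $s$ is submodular and nonnegative, and $s(E)=0$. It follows that
\begin{equation}\label{subadd}
s(X\cap Y)\leq s(X)+s(Y)\quad\text{and}\quad s(X\cup Y)\leq s(X)+s(Y)\,.
\end{equation}
We call a charge $\beta$ on a subalgebra of $\Sigma$ a {\em perturbation} if $|\beta(X)|\leq s(X)$ for every $X$ in that subalgebra. Thus $\alpha$ is extreme iff there is no nonzero perturbation on $\Sigma$.

We begin with a finite statement: if the perturbations on some finite algebra are all small, then there is a flag of small total slack. The first step of the proof writes a function as a difference of two nearly optimal ones. This idea appears in Buck's general test for extreme functionals \cite{Buck}, and in the weight splitting method for matroid intersection \cite{Frank}. What matters here is that the level sets of the two functions can be woven into one chain, at a cost which doesn't depend on how many level sets there are.

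\begin{lem}\label{finiteflag}
Let $\Pcal=\{P_0,\dots,P_{m-1}\}$ be a partition, let $\Qcal$ be a refinement of $\Pcal$, and let $\delta>0$. Suppose that every perturbation $\beta$ on $\Sigma(\Qcal)$ satisfies $\sum_jj\beta(P_j)<\delta$. Then there is a flag $\Ccal$ refining $\Pcal$ with $\sigma(\Ccal)<2m\delta$.
\end{lem}
\begin{proof}
Let $w=\sum_jj\one_{P_j}$. Maximising $\int w\,d\beta$ over the perturbations on $\Sigma(\Qcal)$ is a finite linear program, whose feasible region is compact and contains $0$. Its value is less than $\delta$. So by linear programming duality there are $y_X,z_X\geq0$, for $X\in\Sigma(\Qcal)$, with
$$\sum_X(y_X-z_X)\one_X=w\quad\text{and}\quad\sum_X(y_X+z_X)s(X)<\delta\,.$$
Let $u=\sum_Xy_X\one_X$ and $v=\sum_Xz_X\one_X$, so that $u=v+w$. Applying Lemma \ref{levels} to $s$ gives
$$\int_0^\infty\big(s(\{u>t\})+s(\{v>t\})\big)\,dt<\delta\,.$$
We split the range of integration into unit intervals and average. This gives some $\theta\in[0,1)$ for which the sets $U_k=\{u>k+\theta\}$ and $V_k=\{v>k+\theta\}$ satisfy
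\begin{equation}\label{smallsum}
\sum_{k\in\Zbb}\big(s(U_k)+s(V_k)\big)<\delta\,.
\end{equation}
Here the terms with $k<0$ vanish, since for such $k$ we have $U_k=V_k=E$.

On $V_k\setminus V_{k+1}$ we have $k+\theta<v\leq k+1+\theta$. As $w$ takes integer values, a point $x$ of this set lies in $U_{k+j}$ iff $w(x)\geq j$. So for $k\geq-1$ and $0\leq j<m$ the set
$$C_{k,j}=V_{k+1}\cup(V_k\cap U_{k+j})$$
consists of $V_{k+1}$ together with those points of $V_k\setminus V_{k+1}$ at which $w\geq j$. In particular,
$$V_k=C_{k,0}\supseteq C_{k,1}\supseteq\dots\supseteq C_{k,m-1}\supseteq V_{k+1}\,.$$
Since $V_{-1}=E$ and $V_k=\emptyset$ for large $k$, the distinct sets $C_{k,j}$ form a flag $\Ccal$. Its gaps are the nonempty sets of the form $(V_k\setminus V_{k+1})\cap P_j$, so it refines $\Pcal$. By \eqref{subadd} we have
$$s(C_{k,j})\leq s(V_{k+1})+s(V_k)+s(U_{k+j})\,.$$
When we sum this over $k$ and $j$, each term of \eqref{smallsum} is counted at most $2m$ times. Thus $\sigma(\Ccal)<2m\delta$.
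\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose first that $\alpha$ is extreme. Let $\Pcal=\{P_0,\dots,P_{m-1}\}$ and $\eps$ be given, and let $\delta=\eps/(2m)$. Let $K$ be the closed set of charges $\beta$ on $\Sigma(\Pcal)$ with $\sum_jj\beta(P_j)\geq\delta$. The only perturbation on $\Sigma$ is $0$, which doesn't extend any element of $K$. So by Lemma \ref{compact}, with $a=-s$ and $b=s$, there is a refinement $\Qcal$ of $\Pcal$ such that no perturbation on $\Sigma(\Qcal)$ extends an element of $K$. Now Lemma \ref{finiteflag} gives a flag refining $\Pcal$ whose total slack is less than $\eps$.

For the converse, let $\beta$ be a perturbation on $\Sigma$ and let $X\in\Sigma$. If $\Ccal$ is any flag with $X\in\Sigma(\Ccal)$, then $\one_X$ is a sum of some of the differences $\one_{C_i}-\one_{C_{i-1}}$. In this sum each $\one_{C_i}$ has coefficient $-1$, $0$ or $1$, and so
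\begin{equation}\label{weak}
|\beta(X)|\leq\sigma(\Ccal)\,.
\end{equation}
If the condition in the theorem holds, the right hand side can be made as small as we like. So $\beta=0$, and $\alpha$ is extreme.
\end{proof}

\begin{remark}
The same proof measures how far any $\alpha\in B(\varphi)$ is from being extreme. For each $X\in\Sigma$,
$$\sup\{\beta(X)\mid\alpha\pm\beta\in B(\varphi)\}=\inf\{\sigma(\Ccal)\mid\Ccal\text{ is a flag with }X\in\Sigma(\Ccal)\}\,.$$
One inequality is \eqref{weak}. For the other we may assume that $X\neq\emptyset,E$, and run the argument with $P_0=E\setminus X$, $P_1=X$ and any $\delta$ greater than the left hand side. In this case $C_{k,0}=V_k$ and $C_{k,1}=U_{k+1}$, so \eqref{smallsum} gives $\sigma(\Ccal)<\delta$ directly.
\end{remark}

\section{Extreme points and greedy measures}\label{greedy}

We would like to assemble the flags provided by Theorem \ref{criterion} into a generating chain. There is a natural way to combine two flags, but it may make the total slack large, since the slack of one set in the first flag can be inherited by many sets in the combination. We therefore keep track of a second, weaker, measure of how well a flag fits $\alpha$. As before, $\alpha$ is a fixed point of $B(\varphi)$, with slack $s$.

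\begin{dfn}
The {\em error} of a flag $\Ccal$ is $\err(\Ccal)=\sum_G|\gamma_\Ccal(G)-\alpha(G)|$, where the sum is over the gaps of $\Ccal$.
\end{dfn}

The term for the $i$th gap is $|s(C_i)-s(C_{i-1})|$, and so
\begin{equation}\label{errslack}
\err(\Ccal)\leq2\sigma(\Ccal)\,.
\end{equation}

\begin{dfn}
Let $\Ccal=(C_0,\dots,C_n)$ and $\Dcal=(D_0,\dots,D_r)$ be flags with $\Ccal\subseteq\Sigma(\Dcal)$. Then $\Ccal*\Dcal$ is the flag consisting of the sets $C_{i-1}\cup(C_i\cap D_j)$ with $1\leq i\leq n$ and $0\leq j\leq r$.
\end{dfn}

This flag has the same gaps as $\Dcal$. It lists those in $C_1$ first, then those in $C_2\setminus C_1$, and so on, keeping the order given by $\Dcal$ within each group. It is clear from the definition that
\begin{equation}\label{nested}
\Ccal\subseteq\Ccal*\Dcal\,,\quad\text{and}\quad\Ccal*\Dcal\subseteq\Ccal*\Dcal'\text{ whenever }\Dcal\subseteq\Dcal'\,.
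\end{equation}
In the next lemma it is essential that the coefficient of $\sigma(\Ccal)$ is an absolute constant, and that the coefficient of $\err(\Dcal)$ doesn't depend on $\Dcal$.

\begin{lem}\label{merge}
If $\Ccal$ has $n$ gaps and $\Ccal\subseteq\Sigma(\Dcal)$, then
$$\err(\Ccal*\Dcal)\leq2\sigma(\Ccal)+(2n+1)\err(\Dcal)\,.$$
\end{lem}
\begin{proof}
Let $\gamma=\gamma_\Dcal$ and $\gamma'=\gamma_{\Ccal*\Dcal}$. Both are charges on $\Sigma(\Dcal)$, and in the sums below $G$ ranges over the gaps of $\Dcal$. Fix $i$ with $1\leq i\leq n$. For each gap $G=D_j\setminus D_{j-1}$ included in $C_i$, let
$$a_i(G)=\varphi(C_i\cap D_j)-\varphi(C_i\cap D_{j-1})\,.$$
These numbers telescope, giving $\sum_{G\subseteq C_i}a_i(G)=\varphi(C_i)$.

Since $C_i\cap D_{j-1}\subseteq D_{j-1}$, we get from \eqref{diminish} that $\gamma(G)\leq a_i(G)$ for every $G\subseteq C_i$. If moreover $G\subseteq C_i\setminus C_{i-1}$, then the union of the gaps preceding $G$ in $\Ccal*\Dcal$ is $C_{i-1}\cup(C_i\cap D_{j-1})$, so \eqref{diminish} also gives $\gamma'(G)\leq a_i(G)$. Writing $t^+$ for $\max(t,0)$, we deduce that
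\begin{align*}
\sum_{G\subseteq C_i\setminus C_{i-1}}\big(\gamma'(G)-\gamma(G)\big)^+
&\leq\sum_{G\subseteq C_i}\big(a_i(G)-\gamma(G)\big)\\
&=\varphi(C_i)-\gamma(C_i)\\
&=s(C_i)+\alpha(C_i)-\gamma(C_i)\\
&\leq s(C_i)+\err(\Dcal)\,.
\end{align*}
Now we sum over $i$. As $\gamma'(E)=\gamma(E)$, the positive and negative parts of $\gamma'-\gamma$ have the same total, and so
$$\sum_G|\gamma'(G)-\gamma(G)|\leq2\sigma(\Ccal)+2n\err(\Dcal)\,.$$
The lemma follows by the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
Let $\alpha$ be extreme, let $\eps>0$, and let $X_1,X_2,\dots$ generate $\Sigma$. We choose flags $\Ccal_1,\Ccal_2,\dots$ recursively, writing $n_k$ for the number of gaps of $\Ccal_k$. At stage $k$ the number $M_k=\prod_{l<k}(2n_l+1)$ is already determined. By Theorem \ref{criterion} we can choose $\Ccal_k$ so that $\Sigma(\Ccal_k)$ contains $X_k$ and all members of the earlier flags, and so that
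$$2M_k\,\sigma(\Ccal_k)\leq2^{-k}\eps\,.$$
For each $N$, let
$$\Lcal_N=\Ccal_1*(\Ccal_2*(\cdots*(\Ccal_{N-1}*\Ccal_N)\cdots))\,.$$
This flag has the same gaps as $\Ccal_N$. Applying Lemma \ref{merge} a total of $N-1$ times, and then applying \eqref{errslack} to $\Ccal_N$, we get
\begin{equation}\label{uniform}
\err(\Lcal_N)\leq\sum_{k=1}^N2M_k\,\sigma(\Ccal_k)\leq\eps\,.
\end{equation}
By \eqref{nested} we have $\Lcal_N\subseteq\Lcal_{N+1}$, so $\Lcal=\bigcup_N\Lcal_N$ is a chain. It is a generating chain, since $X_N\in\Sigma(\Lcal_N)$.

Let $\nu=\gamma_\Lcal-\alpha$, which is a finite signed measure. The restriction of $\gamma_\Lcal$ to $\Sigma(\Lcal_N)$ is $\gamma_{\Lcal_N}$. So by \eqref{uniform} we have $\nu(X)-\nu(E\setminus X)\leq\eps$ for every $X$ in the algebra $\bigcup_N\Sigma(\Lcal_N)$. This algebra generates $\Sigma$, so by the monotone class theorem the same inequality holds for all $X\in\Sigma$. Taking $X$ from a Hahn decomposition of $\nu$, we obtain $\|\gamma_\Lcal-\alpha\|\leq\eps$.
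\end{proof}

Unlike setwise convergence, convergence in norm preserves integrality.

\begin{coroll}\label{integral}
Let $\varphi$ be continuous, let $\eta$ be a finite measure on $\Sigma$, and let $Z\subseteq\Rbb$ be closed. If every greedy measure has a density with respect to $\eta$ taking values in $Z$, then so does every extreme point of $B(\varphi)$.
\end{coroll}
\begin{proof}
The space $L^1(\eta)$ is complete and embeds isometrically in the space of finite signed measures. The functions with values in $Z$ form a closed subset of it.
\end{proof}

In particular, for a measurable matroid in the sense of \cite{BIS}, all extreme points of the base polytope are restrictions of the ground measure iff all greedy measures are. It is noted in \cite{BIS} that the first of these properties fails for some measurable matroids. So to answer Question \ref{q:graphing} we must still use something specific to graphings.

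\section{Graphings and forests}\label{graphings}

A {\em graphing} consists of a standard Borel probability space $(V,\mu)$ and a Borel graph on $V$ of bounded degree which satisfies the {\em mass transport principle}. This says that, for any nonnegative Borel function $f$ on pairs of vertices lying in a common component,
$$\int\sum_yf(x,y)\,d\mu(x)=\int\sum_yf(y,x)\,d\mu(x)\,.$$
Background and equivalent definitions can be found in \cite[Chapter 18]{Lovasz:book}. In this section $E$ is the edge set of a graphing, and $\Sigma$ consists of its Borel subsets. For $X\in\Sigma$ and $x\in V$, let $X_x$ be the vertex set of the component of $x$ in $(V,X)$. The {\em edge measure} $\eta$ and the {\em rank function} $\rho$ are given by
$$\eta(X)=\frac12\int\deg_X(x)\,d\mu(x)\quad\text{and}\quad\rho(X)=1-\int\frac{1}{|X_x|}\,d\mu(x)\,,$$
where $1/\infty=0$. We write $\eta_F$ for the measure $X\mapsto\eta(X\cap F)$.

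A Borel set $F$ of edges is {\em hyperfinite} if all its components can be made finite by deleting a Borel set of edges of arbitrarily small measure. It is an {\em essential spanning forest} if it is acyclic and each finite component of $(V,F)$ spans a component of the graphing. As in \cite{BBLT}, null sets are ignored when we use these terms in statements about measures. We need the following two known results.

\begin{thm}[Lov\'asz \cite{Lovasz:graphing}]
The function $\rho$ is increasing and submodular, and $\rho\leq\eta$.
\end{thm}

\begin{thm}[{B\'erczi, Borb\'enyi, Lov\'asz and T\'oth \cite[Theorem 1.3]{BBLT}}]\label{hyperfinite}
A Borel set $F\subseteq E$ is a hyperfinite forest iff $\rho(F)=\eta(F)$. It is a hyperfinite essential spanning forest iff $\rho(F)=\eta(F)=\rho(E)$.
\end{thm}

By the first of these, for $X\subseteq Y$ we have
\begin{equation}\label{lipschitz}
0\leq\rho(Y)-\rho(X)\leq\eta(Y\setminus X)\,,
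\end{equation}
so $\rho$ is continuous.

Our next aim is to show that each greedy measure of $\rho$ is the restriction of $\eta$ to a set of edges. This set is the wired minimal spanning forest \cite{LPS} for the order determined by the chain. The connection between such forests and $B(\rho)$ was found in \cite{BBLT}, but we give a direct proof of the statement we need.

For a set $K$ of vertices, let $\partial K$ be the set of edges with exactly one end in $K$. For $L\in\Sigma$, let $c(L)$ be the set of edges $e$ such that $L\cap\partial K=\{e\}$ for some finite $K$. In other words, $c(L)$ consists of the bridges of $(V,L)$ which have a finite side. It is a Borel set.

\begin{lem}\label{bridges}
For any $L\in\Sigma$ we have $\rho(L)-\rho(L\setminus c(L))\geq\eta(c(L))$.
\end{lem}
\begin{proof}
Let $L'=L\setminus c(L)$. We must show that the function
$$d(x)=\frac{1}{|L'_x|}-\frac{1}{|L_x|}-\frac12\deg_{c(L)}(x)$$
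has nonnegative integral. Deleting $t$ bridges from a finite connected graph leaves $t+1$ components, so $d$ sums to $0$ over each finite component of $(V,L)$. By the mass transport principle, its integral over the union of these components is $0$.

Now let $e\in c(L)$ lie in an infinite component of $(V,L)$. Exactly one side of $e$ is finite. Let $Q_e$ be the component of $(V,L')$ containing the end of $e$ on that side. It is included in that side, so it is finite.

We claim that the map $e\mapsto Q_e$ is injective. Suppose for a contradiction that $Q_e=Q_{e'}$ with $e\neq e'$. Then $e'$ has an end in the finite side of $e$, and so lies wholly within that side. Thus $Q_e$, the edge $e$ and the infinite side of $e$ together form an infinite connected subgraph of $(V,L)$ avoiding $e'$. This is impossible, since $Q_{e'}$ lies in the finite side of $e'$.

For each such edge $e$, let each end of $e$ send out mass $\frac12$, divided equally among the vertices of $Q_e$. A vertex $x$ in an infinite component of $(V,L)$ sends out $\frac12\deg_{c(L)}(x)$ in total, and by injectivity it receives at most $1/|L'_x|$. So the integral of $d$ over these vertices is nonnegative.
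\end{proof}

\begin{prop}\label{wired}
Let $\Lcal$ be a generating chain, and let $F=\bigcup_{L\in\Lcal}c(L)$. Then the greedy measure $\gamma_\Lcal$ of $\rho$ is $\eta_F$.
\end{prop}
\begin{proof}
Write $\gamma=\gamma_\Lcal$, so that $0\leq\gamma\leq\rho\leq\eta$. For each $L\in\Lcal$, Lemma \ref{bridges} gives
$$\gamma(c(L))=\rho(L)-\gamma(L\setminus c(L))\geq\rho(L)-\rho(L\setminus c(L))\geq\eta(c(L))\,.$$
So the nonnegative measure $\eta-\gamma$ vanishes on each $c(L)$, and hence on $F$. It remains to show that $\gamma(E\setminus F)=0$.

Let $K$ be the vertex set of a finite component of $(V,F)$, and suppose that $\partial K$ is nonempty. The sets $L\cap\partial K$ with $L\in\Lcal$ form a chain which contains the finite set $\partial K$ and separates its points. So the least nonempty member of this chain is a singleton $\{e\}$. But then $e\in F\cap\partial K$, contrary to the choice of $K$.

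Thus each finite component of $(V,F)$ spans a component of the graphing, and so $\rho(F)=\rho(E)$. Hence
$$\gamma(E\setminus F)=\rho(E)-\eta(F)=\rho(F)-\eta(F)\leq0\,,$$
as required.
\end{proof}

Together with Corollary \ref{integral}, this already answers Question \ref{q:graphing}. To treat $P(\rho)$ at the same time, we work with the function $\rho^+$ of Lemma \ref{star}.

\begin{proof}[Proof of Theorem \ref{forests}]
Let $\Lcal$ be a generating chain on $E\cup\{*\}$, and let $\gamma$ be the corresponding greedy measure of $\rho^+$. Let $X$ be the union of the members of $\Lcal$ which omit $*$. These members, together with $X$ itself, are the traces of $\Lcal$ on $X$, so they generate the Borel subsets of $X$. The measure $\gamma$ agrees with $\rho$ on all of them: for $X$ this follows from \eqref{lipschitz} by taking a limit. So by Proposition \ref{wired}, applied to the graphing with edge set $X$, there is a Borel set $F\subseteq X$ such that $\gamma$ agrees with $\eta_F$ on the subsets of $X$ (if $X$ is empty this is trivial).

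If $L\in\Lcal$ contains $*$ then $\gamma(L)=0=\gamma(E\cup\{*\})$, so $\gamma(E\setminus L)=0$. Since $\Lcal$ separates $*$ from each edge, these countably many sets $E\setminus L$ cover $E\setminus X$. As $\gamma$ is nonnegative on $\Sigma$, we conclude that its restriction to $\Sigma$ is $\eta_F$.

Now let $\alpha$ be an extreme point of $P(\rho)$. By Lemma \ref{star} and Theorem \ref{norm}, it is a limit in norm of restrictions of $\eta$ to Borel sets. Indicator functions form a closed subset of $L^1(\eta)$, so $\alpha=\eta_F$ for some Borel set $F$. We have $\eta(F)=\alpha(F)\leq\rho(F)\leq\eta(F)$, so $F$ is a hyperfinite forest by Theorem \ref{hyperfinite}.

Conversely, let $F$ be a hyperfinite forest. For any $Y\in\Sigma$, Theorem \ref{hyperfinite} and \eqref{lipschitz} give
$$\rho(Y)\geq\rho(F\cap Y)\geq\rho(F)-\eta(F\setminus Y)=\eta_F(Y)\,,$$
so $\eta_F\in P(\rho)$. Every $\beta\in P(\rho)$ satisfies $0\leq\beta\leq\eta$, so $\eta_F$ is the unique maximiser of $\beta\mapsto\beta(F)-\beta(E\setminus F)$. Thus it is exposed, and in particular extreme.

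Finally, $B(\rho)$ is a face of $P(\rho)$, so its extreme points are those $\eta_F$ as above with $\eta(F)=\rho(E)$. By Theorem \ref{hyperfinite}, these are given by the hyperfinite essential spanning forests. They are exposed in $B(\rho)$ by the same functionals.
\end{proof}

For a finite graph, Edmonds' theorem says that each solution of the rank inequalities is an average of forests. We can now prove this for graphings, with no approximation. By a {\em random forest} we mean a Borel probability measure on $L^2(\eta)$ concentrated on the indicator functions of hyperfinite forests.

\begin{coroll}\label{average}
A charge $\alpha$ is in $P(\rho)$ iff there is a random forest $F$ with $\alpha(X)=\mathbb{E}\,\eta(F\cap X)$ for all $X\in\Sigma$. In that case, $\alpha\in B(\rho)$ iff $F$ is almost surely an essential spanning forest.
\end{coroll}
\begin{proof}
Taking densities identifies $P(\rho)$ with a closed bounded convex subset of the separable Hilbert space $L^2(\eta)$. This subset is compact and metrisable in the weak topology, which has the same Borel sets as the norm topology. By Choquet's theorem \cite{Phelps}, each of its points is the barycentre of a probability measure concentrated on its extreme points. By Theorem \ref{forests}, such a measure is a random forest. Conversely, an average of elements of $P(\rho)$ lies between $0$ and $\rho$. The last claim follows from Theorem \ref{hyperfinite}, since $\eta(F)\leq\rho(E)$ almost surely.
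\end{proof}

For example, given a real number $k\geq1$, we have $\eta\leq k\rho$ iff there is a random forest $F$ with $\mathbb{E}\,\eta(F\cap X)=\eta(X)/k$ for all $X$. This is an exact fractional counterpart of the approximate Nash-Williams covering theorem of \cite{BIS}.

\section{Overview of the notions of vertex}\label{overview}

We have met four candidates for the set of vertices of $B(\varphi)$. For continuous $\varphi$, Lemma \ref{greedymeasure} and Theorem \ref{norm} arrange them as follows:
$$\{\text{greedy}\}\subseteq\{\text{exposed}\}\subseteq\{\text{extreme}\}\subseteq\{\text{norm limits of greedy measures}\}\,.$$
For finite ground sets all four coincide, and we now know that the same is true for graphings. Indeed, by Proposition \ref{wired} any member of the last set has the form $\eta_F$ with $\rho(F)=\eta(F)=\rho(E)$, and this is the greedy measure of every generating chain containing $F$.

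In general, neither of the last two inclusions can be reversed. Both of our examples come from the same construction. Let $E=[0,1)$, with Lebesgue measure $\lambda$, and let $T$ be an irrational rotation of $E$. For a Borel function $g\colon E\to[0,1]$ which is positive almost everywhere, let
$$\varphi(X)=\int_{X\setminus T^{-1}X}g\,d\lambda\,.$$
This is the cut function of the digraph with an edge of capacity $g(x)$ from each $x$ to $Tx$, so it is submodular. It is continuous, since $\varphi(X)\leq\min(\lambda(X),\lambda(E\setminus X))$. The set $B(\varphi)$ contains $0$, and for each Borel set $Y$ it contains the signed measure
$$\beta_Y(X)=\int_Yg(x)\big(\one_X(x)-\one_X(Tx)\big)\,d\lambda(x)\,.$$
If $Y$ is a short interval then $\beta_Y(Y)>0$, so $B(\varphi)$ has more than one point.

For $0<\delta<1$, let $h(x)$ be the least $n\geq0$ with $T^nx\in[0,\delta)$. The function $h$ is bounded, and $h(Tx)<h(x)$ unless $x<\delta$. By Kac's formula for return times, $\int_0^\delta(h(Tx)+1)\,d\lambda(x)=1$.

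\begin{example}\label{notexposed}
Let $g(x)=x$. We show that $0$ is extreme but not exposed. Given a partition $\Pcal$ with $m$ parts, form a flag $\Ccal$ by listing the nonempty sets $P\cap\{h=k\}$, for $P\in\Pcal$, in increasing order of $k$. The number of members of $\Ccal$ containing $x$ but not $Tx$ is $0$ if $x\geq\delta$, and at most $m(h(Tx)+1)$ otherwise. So the total slack of $\Ccal$ at the point $0$ is at most $m\delta$. As $\delta$ was arbitrary, $0$ is extreme by Theorem \ref{criterion}.

All points of $B(\varphi)$ are absolutely continuous with respect to $\lambda$, so any continuous linear functional acts on them by integration against some $w\in L^\infty(\lambda)$. Suppose that this functional is maximised at $0$. Testing it on the $\beta_Y$ shows that $w\leq w\circ T$ almost everywhere. Both sides have the same integral, so they are equal, and by ergodicity $w$ is constant. But then the functional vanishes on all of $B(\varphi)$, so it doesn't expose $0$. Taking $w=\one_X$, we see also that $0$ agrees with $\varphi$ only on null sets and their complements.
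\end{example}

\begin{example}
Let $g=1$. Then $\beta_Y+\beta_{E\setminus Y}=0$ for every $Y$, so $0$ is not extreme. However, it is a limit in norm of greedy measures. The sets $\{h<k\}\cup(\{h=k\}\cap[0,q))$, for integers $k\geq0$ and rationals $q\in[0,1]$, form a generating chain $\Lcal$. Let $Y$ be the set of those $x$ for which some member of $\Lcal$ contains $x$ but not $Tx$. Then $\beta_Y$ agrees with $\varphi$ on $\Lcal$, so it is $\gamma_\Lcal$. Since $Y\subseteq[0,\delta)$, we have $\|\gamma_\Lcal\|\leq2\delta$.
\end{example}

So the limits in Theorem \ref{norm} are really needed, and the converse of that theorem is false. In the second example there are arbitrarily fine flags of small error, which shows that total slack cannot be replaced by error in Theorem \ref{criterion}.

\end{document}
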